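\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{Notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ohat}{\widehat{\mathcal{O}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Step}[1]{\par\medskip\noindent\emph{#1}\enspace}

\begin{document}

\title[Skolem's Principle for the Carlitz Module]
{Skolem's Local-Global Principle for the Carlitz Module over Large Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

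\begin{abstract}
Let $K=\FF_q(\theta)$, let $\Gamma\subset K^g$ be a finitely generated
submodule for the Carlitz action, and let $X$ be any subvariety of affine
$g$-space over $K$. We prove that $X$ meets $\Gamma$ as soon as it meets the
adelic closure of $\Gamma$, provided that $q$ is large in terms of the
complexity of $X$ and $\Gamma$. This establishes, over large finite fields,
the Carlitz analog of Skolem's conjecture on exponential equations. It is a
case of a problem left open by Ghioca and Scanlon.
\end{abstract}

\maketitle

\section*{Introduction}

Ghioca and Scanlon~\cite{GS} have asked when the intersection of a variety
with a finitely generated submodule of a Drinfeld module can be computed from
local data. Their question descends from a conjecture of Skolem~\cite{Sk},
according to which a purely exponential Diophantine equation that is solvable
to every modulus is solvable. They obtain answers when the places are trivial
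on $\FF_p(t)$, and for a class of modules of special characteristic. The true
counterpart of Skolem's problem is generic characteristic over a global field,
and they describe that case as beyond the reach of existing
techniques~\cite[\S2]{GS}. Here we prove Skolem's principle for the Carlitz
module over $\FF_q(\theta)$, for arbitrary varieties and submodules of
arbitrary rank, when $q$ is large. The main tools are the Chebotarev theorem
and a hidden symmetry of the Carlitz module modulo a prime.

We first fix the setting.

\begin{Notation}
Let $A=\FF_q[t]$ and $K=\FF_q(\theta)$. The \emph{Carlitz action} is the
$A$-module structure on the $\FF_q$-vector space $K$ given by
\[
  t*u=\theta u+u^q .
\]
We let $A$ act coordinatewise on $K^g$. A \emph{prime} is a monic irreducible
polynomial $P\in A$, which we identify with the place of $K$ defined by
$P(\theta)$.

Let $\Gamma\subset K^g$ be a finitely generated $A$-submodule and let
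$X\subset\mathbb{A}^g_K$ be a closed subvariety, possibly reducible. The pair
$(X,\Gamma)$ has \emph{complexity at most $B$} if $g\le B$ and the following
two conditions hold.
\begin{enumerate}
\item $X$ is the zero set of a collection $\Fcal$ of polynomials
$f(\theta;X_1,\dots,X_g)$ over $\FF_q$ of total degree at most $B$.
\item $\Gamma$ is generated by at most $B$ vectors whose coordinates are
fractions $h/\Delta$ with a common denominator, where
$h,\Delta\in\FF_q[\theta]$ have degree at most $B$.
\end{enumerate}
For a finite set of primes $S$ containing the divisors of $\Delta$, let
$\Ohat_S$ be the product of the completed local rings at the primes outside
$S$. Writing a bar for closure in $\Ohat_S^{\,g}$, we have
\begin{equation}\label{eqn:inclusion}
  \overline{X(K)\cap\Gamma}\ \subset\ X(\Ohat_S)\cap\overline{\Gamma}.
\end{equation}
The local-global statement proposed in~\cite{GS} is equality
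in~\eqref{eqn:inclusion}. \emph{Skolem's principle} is the assertion that the
left-hand side is nonempty whenever the right-hand side is.
\end{Notation}

We show that a solution modulo the primes of bounded degree can already be
approximated by a true solution. Let $L_m\in A$ be the least common multiple
of the monic polynomials of degree at most $m$.

\begin{theorem}\label{theorem:main}
For all integers $B\ge1$ and $m\ge0$ there is an integer $N=N(B,m)$ with the
following property. Let $q\ge N$ be a prime power, let $(X,\Gamma)$ have
complexity at most $B$, and let $S$ be a set of at most $q$ primes. Suppose
that $x\in\Gamma$ satisfies
\[
  f(\theta;x)\equiv0\pmod{P}
\]
for all $f\in\Fcal$ and all primes $P\notin S$ with $B<\deg P\le N$. Then there
is a point $x'\in X(K)\cap\Gamma$ with $x'-x\in L_m*\Gamma$.
\end{theorem}

\begin{corollary}\label{corollary:skolem}
Let $q\ge N(B,m)$, let $(X,\Gamma)$ have complexity at most $B$, and let $S$ be
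a set of at most $q$ primes containing the divisors of $\Delta$. Then Skolem's
principle holds:
\[
  X(\Ohat_S)\cap\overline{\Gamma}\ne\emptyset
  \quad\Longleftrightarrow\quad X(K)\cap\Gamma\ne\emptyset .
\]
Moreover, the two sides of~\eqref{eqn:inclusion} have the same image modulo
every polynomial prime to $S$ whose prime power factors have degree at
most~$m$.
\end{corollary}

For example, if the equations and the generators are given by polynomials
with integer coefficients, then Skolem's principle holds for them over
$\FF_q(\theta)$ for all but finitely many prime powers $q$.

\begin{remark}
There is no condition on the characteristic, on the geometry of $X$, or on the
rank of $\Gamma$ relative to $X$. On the other hand, we do not obtain Skolem's
principle for all equations over one fixed $\FF_q$, nor the full equality
in~\eqref{eqn:inclusion}.
\end{remark}

\begin{remark}
For Drinfeld modules of generic characteristic over global fields, the earlier
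local-global theorems known to us concern linear questions, such as membership
of a point in a submodule~\cite{BK}. Over number fields Skolem's conjecture is
open; see~\cite{BBL} for power sums whose bases generate a group of rank one.
Much more is known for tori and abelian varieties over function
fields~\cite{Cr,PV,Sun}, where one can exploit the inseparability of
multiplication by $p$. That tool is absent here, since every nonzero element of
$A$ acts separably.
\end{remark}

Section~\ref{section:generic} is purely algebraic. It shows that a solution
modulo a single sufficiently generic prime comes from a global solution. In
Section~\ref{section:large} we construct such a prime over an ultraproduct of
finite fields and deduce Theorem~\ref{theorem:main}.
Section~\ref{section:comments} discusses what remains open.

\section{The local-global principle at one generic prime}
\label{section:generic}

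We begin with a formula for the Carlitz action. The series that occurs in it
is a version of a standard one in the theory of $t$-motives;
compare~\cite{AT,Pa}.

\begin{definition}
For a Laurent series $h$ in $1/t$, let $\langle h\rangle$ be the coefficient
of $t^{-1}$. For a rational function $u$ and a sequence
$\xi=(\xi_0,\xi_1,\dots)$ avoiding the poles of $u$, put
\[
  G_u(\xi)=\sum_{j\ge0}\frac{u(\xi_j)}{(t-\xi_0)(t-\xi_1)\cdots(t-\xi_j)} .
\]
\end{definition}

For $a\in A$ and $u\in K$ we have
\begin{equation}\label{eqn:action}
  a*u=\bigl\langle a\,G_u(\theta,\theta^q,\theta^{q^2},\dots)\bigr\rangle .
\end{equation}
Indeed, call this series $G$ and let $G'$ be obtained by raising its
coefficients to the $q$th power. Then $\langle G\rangle=u$ and
$(t-\theta)G=u+G'$, so
$\langle t^{j+1}G\rangle=\theta\langle t^jG\rangle+\langle t^jG\rangle^q$ for
all $j\ge0$.

If $\xi$ has period $n$ and $P=(t-\xi_0)\cdots(t-\xi_{n-1})$, then summing a
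geometric series gives
\begin{equation}\label{eqn:periodic}
  G_u(\xi)=\frac{\Ncal_u(\xi)}{P-1},\qquad
  \Ncal_u(\xi)=\sum_{j=0}^{n-1}u(\xi_j)\prod_{j<i<n}(t-\xi_i).
\end{equation}
Reducing~\eqref{eqn:action} modulo a prime $P$ leads to this situation, with
the roots of $P$ listed in Frobenius order. The point to notice is that the
denominator in~\eqref{eqn:periodic} does not depend on the order of the roots.

For the rest of this section $k$ is any field, $\Omega$ is an algebraic
closure of $k$, and $g\le B$. Put $d=B+1$. We are given the following data.
\begin{enumerate}
\item A set $\Fcal\subset k[\theta,X_1,\dots,X_g]$ of polynomials of total
degree at most $B$.
\item A nonzero $\Delta\in k[\theta]$ of degree at most $B$, and rational
functions $e_1=1,e_2,\dots,e_d$ that together with $\theta$ form a basis of
\[
  \{h/\Delta: h\in k[\theta],\ \deg h\le B+1\}.
\]
\item A tuple $\mu=(\mu_1,\dots,\mu_d)$ of vectors $\mu_s\in k[t]^g$.
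\end{enumerate}
To a sequence $\xi$ we attach the vector
\[
  x_\mu(\xi)=\sum_{s=1}^d\bigl\langle\mu_s\,G_{e_s}(\xi)\bigr\rangle .
\]
If $\deg\mu<c$, then $x_\mu(\xi)$ depends only on $\xi_0,\dots,\xi_{c-1}$.

\begin{definition}
For $c\ge0$ and nonzero $R\in k[t]$, let $W_c(R)\subset k^g$ be the span of the
coefficients of the powers $t^j$, $j\ge c$, in the remainders of
$\mu_1,\dots,\mu_d$ modulo $R$.
\end{definition}

Equivalently, $W_c(R)$ is the smallest subspace $W$ such that every $\mu_s$ is
congruent modulo $W[t]+Rk[t]^g$ to a vector of degree less than $c$. Thus
$W_c(R)$ decreases as $c$ grows, and
\begin{equation}\label{eqn:monotone}
  W_c(R)\subset W_c(R')\qquad\text{if $R\mid R'$.}
\end{equation}

We use the constants
\[
  \ell=5B+4,\qquad c_1=1+B^2\ell,\qquad n_1=c_1\bigl(B(B+c_1)+1\bigr).
\]
An \emph{ordering} of the roots of a polynomial is always extended to a
periodic sequence.

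\begin{proposition}\label{proposition:generic}
Let $P\in k[t]$ be monic and separable, of degree $n\ge n_1$, with Galois
group $S_n$ over $k$. Suppose that some ordering $\xi$ of its roots satisfies
\begin{equation}\label{eqn:local}
  f\bigl(\xi_0;x_\mu(\xi)\bigr)=0\qquad\text{for all $f\in\Fcal$.}
\end{equation}
Then there is an integer $1\le c\le c_1$ with the following property. Let
$\nu$ be the part of degree less than $c$ of the remainder of $\mu$ modulo
$P-1$, and let $Z=(Z_0,Z_1,\dots)$ be indeterminates. Then
\begin{equation}\label{eqn:identity}
  f\bigl(Z_0;x_\nu(Z)+w\bigr)=0
  \qquad\text{for all $f\in\Fcal$ and $w\in W_c(P-1)\otimes\Omega$.}
\end{equation}
\end{proposition}

Reordering the roots will produce a large sumset on which the equations
vanish. The next lemma converts such a sumset into a linear space. Call a
subset $Y$ of a finite-dimensional $\Omega$-vector space $W$ \emph{thick} if
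$0\in Y$ and no nonzero additive polynomial on $W$ of degree at most $B$
vanishes on $Y$. In characteristic zero this says that $Y$ contains $0$ and
spans $W$.

\begin{lemma}\label{lemma:sumset}
Let $j\le B$ and let $Y_1,\dots,Y_j\subset W$ be thick. A polynomial $F$ on $W$
of degree at most $j$ that vanishes on $Y_1+\dots+Y_j$ is zero.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. For $v\in Y_j$, the
polynomial $F(w+v)-F(w)$ has degree at most $j-1$ and vanishes on
$Y_1+\dots+Y_{j-1}$. Hence $F$ is invariant under translation by $Y_j$, and so
is every element of the span of the translates of $F$.

Suppose that $F$ is not constant, and let $F_1$ have the least positive degree
in this span. For every $v\in W$ the difference $F_1(w+v)-F_1(w)$ lies in the
span and has smaller degree, so it is constant. Therefore $F_1-F_1(0)$ is a
nonzero additive polynomial. It vanishes on $Y_j$, which is a contradiction. So
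$F$ is constant, and $F(0)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:generic}]
Since $P$ is irreducible of degree greater than $B$, none of its roots is a
root of $\Delta$. Since the Galois group is $S_n$, the
equations~\eqref{eqn:local} hold for \emph{every} ordering $\xi$.

Define a linear map $\Lcal:\Omega[t]^d\to\Omega^g$ by
\[
  \Lcal(h_1,\dots,h_d)=\sum_{s=1}^d
  \Bigl\langle\frac{\mu_sh_s}{P-1}\Bigr\rangle .
\]
Then $x_\mu(\xi)=\Lcal(\Ncal(\xi))$, where
$\Ncal(\xi)=(\Ncal_{e_s}(\xi))_s$. A polynomial $\rho$ of degree less than $n$
satisfies $\langle\rho t^j/(P-1)\rangle=0$ for all $0\le j<n-c$ if and only if
$\deg\rho<c$. Comparing annihilators, we obtain
\begin{equation}\label{eqn:Wc}
  W_c:=W_c(P-1)\otimes\Omega=\{\Lcal(h):\deg h<n-c\}
  \qquad(0\le c\le n).
\end{equation}
For a set $T$ of roots of $P$, write $Q_T=\prod_{a\in T}(t-a)$. By Lagrange
interpolation, the $Q_T$ with $T$ running through the $j$-element subsets of a
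set of $j+1$ roots span the polynomials of degree at most $j$.

\Step{Step 1. Multiples of $Q_T$.}
We claim that if $\#T+g+1\le n$, then
\begin{equation}\label{eqn:multiples}
  \{\Lcal(Q_Th):\deg h\le g\}=W_{n-\#T-g-1}.
\end{equation}
Put $b=\#T+g+1$, and for any set $U$ of at most $b$ roots let
\[
  I(U)=\{\Lcal(Q_Uh):\deg(Q_Uh)<b\}\subset\Omega^g .
\]
This space shrinks as $U$ grows, and by Galois conjugation its dimension
depends only on $\#U$. Among the $g+2$ cardinalities $\#T,\dots,b$ there are
therefore two consecutive ones, $j$ and $j+1$, giving the same dimension. Then
$I(U)=I(U')$ whenever $U\subset U'$ have $j$ and $j+1$ elements. Exchanging one
root at a time, we find that $I(U)$ is the same for all $j$-element sets $U$.
The sum of these spaces is $I(\emptyset)=W_{n-b}$, because $j<b\le n$ and the
$Q_U$ span the polynomials of degree at most $j$. Taking $U\supset T$ gives
$I(T)=W_{n-b}$, which is~\eqref{eqn:multiples}.

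\Step{Step 2. Exchanging two neighbors.}
Suppose that $\xi'$ is obtained from $\xi$ by exchanging $a=\xi_i$ and
$b=\xi_{i+1}$, and let $T=\{\xi_{i+2},\dots,\xi_{n-1}\}$. Only two terms of the
sum in~\eqref{eqn:periodic} change, and we find that
\begin{equation}\label{eqn:swap}
  x_\mu(\xi)-x_\mu(\xi')=\Lcal(Q_T\,\delta_{ab}),
\end{equation}
where
\[
  \delta_{ab}=\bigl(e_s(a)(t-b-1)-e_s(b)(t-a-1)\bigr)_s\in\Omega[t]^d .
\]

Let $T_1$ be a set of $\ell$ roots. We claim that each standard basis vector
of $\Omega[t]^d$ is a combination of the $\delta_{ab}$, $a,b\in T_1$, with
coefficients of degree at most $2d$.

First, for each $z\in\Omega$ the vectors $\delta_{ab}(z)$ span $\Omega^d$.
Otherwise some nonzero $\Omega$-linear combination $u$ of the $e_s$ satisfies
\[
  u(a)(z-b-1)=u(b)(z-a-1)\qquad\text{for all $a,b\in T_1$.}
\]
Fixing $b\ne z-1$, we get a constant $\kappa$ such that
$u(\theta)-\kappa(z-1-\theta)$ vanishes on $T_1$. Its numerator has degree at
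most $B+1<\ell$, so it is zero. Since $e_1=1$ and $e_1,\dots,e_d,\theta$ are
linearly independent, this forces $\kappa=0$ and $u=0$, a contradiction.

Hence the $d\times d$ minors of the matrix with rows $\delta_{ab}$ have no
common zero. They have degree at most $d$, and two suitable $\Omega$-linear
combinations of them are coprime. So $1$ is a combination of the minors with
coefficients of degree at most $d$, and the claim follows from Cramer's rule.

\Step{Step 3. Permuting a block.}
Fix an ordering $\xi$ and a block of $\ell$ consecutive positions
$i,\dots,i+\ell-1$ between $1$ and $n-1$. Let $T_1$ be the set of roots in the
block and let $T_0=\{\xi_{i+\ell},\dots,\xi_{n-1}\}$. Let $Y$ be the set of
differences $x_\mu(\xi')-x_\mu(\xi)$, where $\xi'$ runs through the orderings
obtained by permuting the block. The terms of~\eqref{eqn:periodic} that can
change have degree less than $n-i$, so $Y\subset W_i$ by~\eqref{eqn:Wc}.

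We claim that an additive polynomial $\alpha$ on $\Omega^g$ of degree at most
$B$ that vanishes on $Y$ also vanishes on $W_{i+\ell}$. Write
\[
  \alpha=\sum_{j=0}^{r}\lambda_j^{p^j},
\]
where the $\lambda_j$ are linear forms, $p$ is the characteristic, and
$p^r\le B$. In characteristic zero we have $r=0$ and $\alpha=\lambda_0$. Fix
distinct $a,b\in T_1$, and define linear forms on $\Omega[t]$ by
\[
  \varphi_j(h)=\lambda_j\bigl(\Lcal(Q_{T_0}h\,\delta_{ab})\bigr).
\]
We may place $a$ and $b$ next to each other, followed within the block by any
subset of $U=T_1\smallsetminus\{a,b\}$. Hence~\eqref{eqn:swap} gives
\begin{equation}\label{eqn:relation}
  \sum_{j=0}^r\kappa_j\,\varphi_j(Q_T)^{p^j}=0
  \qquad\text{for all $T\subset U$,}
\end{equation}
with all $\kappa_j=1$.

We now separate the terms. Take distinct $\beta,\beta'\in U$ and put
$\eta=\beta'-\beta$. The powers $\eta^{p^j}$, $0\le j\le r$, are distinct, since
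$\eta$ has at least $n-1>B$ conjugates and so lies in no field with at most $B$
elements. For $T\subset U\smallsetminus\{\beta,\beta'\}$ we have
$Q_{T\cup\{\beta\}}-Q_{T\cup\{\beta'\}}=\eta Q_T$. Thus~\eqref{eqn:relation}
holds on $U\smallsetminus\{\beta,\beta'\}$ with $\kappa_j$ replaced by
$\kappa_j\eta^{p^j}$, and therefore also with $\kappa_j$ replaced by
$\kappa_j(\eta^{p^j}-\eta^{p^{j'}})$ for any chosen $j'$. This deletes the term
$j'$ and no other, at the cost of two elements of $U$.

After $r\le B$ deletions only one prescribed term $j$ remains. So
$\varphi_j(Q_T)=0$ for all subsets $T$ of a set of $\ell-2-2B\ge g+2d$ roots,
and hence $\varphi_j$ kills every polynomial of degree at most $g+2d$. This
holds for all $a,b\in T_1$. By Step~2, the form $\lambda_j$ kills
$\Lcal(Q_{T_0}h)$ for all $h\in\Omega[t]^d$ of degree at most $g$.
By~\eqref{eqn:multiples} it kills $W_{i+\ell-g-1}$, which contains
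$W_{i+\ell}$. The claim follows.

\Step{Step 4. Permuting several blocks.}
The $g+2$ subspaces
\[
  W_1\supset W_{1+B\ell}\supset\dots\supset W_{1+(g+1)B\ell}
\]
of $\Omega^g$ cannot all be distinct. Choose $1\le c\le c_1$ with
$W_c=W_{c+B\ell}$, and call this space $W$.

Fix any ordering $\xi$, and divide the positions $c,\dots,c+B\ell-1$ into $B$
blocks of length $\ell$. By Step~3, the corresponding sets $Y_1,\dots,Y_B$ are
thick subsets of $W$. The $j$th term of the sum in~\eqref{eqn:periodic} depends
only on $\xi_j$ and on the \emph{set} of later roots. Consequently the changes
caused by permuting different blocks add, and every point of
\[
  x_\mu(\xi)+Y_1+\dots+Y_B
\]
equals $x_\mu(\xi')$ for an ordering $\xi'$ with $\xi'_0=\xi_0$. Now
\eqref{eqn:local} and Lemma~\ref{lemma:sumset} give
$f(\xi_0;x_\mu(\xi)+w)=0$ for all $w\in W$ and $f\in\Fcal$. By the definitions
of $\nu$ and $W_c$ we have $x_\mu(\xi)-x_\nu(\xi)\in W$. Therefore
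\begin{equation}\label{eqn:allorders}
  f\bigl(\xi_0;x_\nu(\xi)+w\bigr)=0
  \qquad\text{for all $w\in W$ and all orderings $\xi$.}
\end{equation}

Finally, put $D=\Delta(Z_0)\cdots\Delta(Z_{c-1})$. The coordinates of
$D\,x_\nu(Z)$ are polynomials in $Z_0,\dots,Z_{c-1}$ of degree at most $B+c$ in
each variable. So $D^Bf(Z_0;x_\nu(Z)+w)$ is a polynomial of degree at most
$B(B+c)$ in each variable. By~\eqref{eqn:allorders} it vanishes at every
$c$-tuple of distinct roots of $P$. Since $n\ge n_1$, there are $c$ disjoint
sets of $B(B+c)+1$ roots, and the polynomial vanishes on their product. Hence
it is zero, which proves~\eqref{eqn:identity}.
\end{proof}

\section{The local-global principle over large finite fields}
\label{section:large}

Over a finite field the Galois group of a prime is cyclic, so
Proposition~\ref{proposition:generic} cannot be applied directly. We will apply
it over a small subfield of an ultraproduct, to a prime of the form
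\[
  P_{y,z}=H(t)(t-y)(t-z)+1 .
\]
Modulo such a prime, the unknown $\mu$ enters only through its fixed residue
modulo $H$ and its two values $\mu(y)$ and $\mu(z)$. Primes whose group orders
have many common factors play a similar role in Poonen's heuristic for the
Mordell--Weil sieve~\cite{Po}. The passage from dense subsets of finite fields
to generic points follows a familiar pattern; see~\cite{Hr,Ta}.

\begin{definition}
A monic polynomial $H$ is \emph{admissible} if one of its roots has
multiplicity two, and every other root has odd multiplicity not divisible by
the characteristic.
\end{definition}

\begin{lemma}\label{lemma:monodromy}
Let $k$ be algebraically closed, let $H\in k[t]$ be admissible of degree
$n-2$, and let $y,z$ be indeterminates. Then $P_{y,z}$ is separable and has
Galois group $S_n$ over $k(y,z)$.
\end{lemma}

\begin{proof}
Let $k'$ be an algebraic closure of $k(y)$. The equation $P_{y,z}=0$ reads
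\[
  z=t+\frac1{H(t)(t-y)} .
\]
The rational function on the right has degree $n$ and has a simple pole, so it
is separable. Over $k'((1/z))$, the degrees of the irreducible factors of
$P_{y,z}$ are the orders of the poles. One factor is quadratic, and the others
define tamely ramified cyclic extensions of odd degree. Hence the Galois group
contains a transposition.

Now regard $P_{y,z}$ as a polynomial over $k(y+z,yz)$. Two distinct roots
$t_1,t_2$ determine $y+z$ and $yz$ through the linear equations
\[
  yz-(y+z)t_i=-t_i^2-1/H(t_i)\qquad(i=1,2).
\]
So $t_1,t_2$ are algebraically independent over $k$. For any other pair of
distinct roots $t_1',t_2'$, the $k$-isomorphism sending $t_i$ to $t_i'$ fixes
$y+z$ and $yz$. Thus the Galois group over $k(y+z,yz)$ is doubly transitive. It
contains a transposition, so it is $S_n$. The group over $k(y,z)$ has index at
most two in it and contains a transposition, so it too is $S_n$.
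\end{proof}

We need the following form of the Chebotarev theorem.

\begin{theorem}\label{theorem:chebotarev}
\textup{(Bank--Bary-Soroker--Rosenzweig \cite[Proposition~3.1]{BBR})}\enspace
Let $F\in\FF_q[y,z,t]$ be separable of degree $n$ in $t$, with Galois group
$S_n$ over $\overline{\FF}_q(y,z)$. The number of $(a,b)\in\FF_q^2$ for which
$F(a,b,t)$ is irreducible of degree $n$ is $q^2/n+O(q^{3/2})$, where the
implied constant depends only on the total degree of $F$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We first introduce coordinates. Given $(X,\Gamma)$, choose $e_1,\dots,e_d$ as
in Section~\ref{section:generic}, with $k=\FF_q$. Consider the $A$-linear map
\[
  \pi:(A^g)^d\longrightarrow K^g,\qquad
  \pi(\mu)=\sum_{s=1}^d\mu_s*e_s=x_\mu(\theta,\theta^q,\theta^{q^2},\dots),
\]
where each coordinate of $\mu_s$ acts on $e_s$, and the last equality
is~\eqref{eqn:action}. Since $\theta=(t-1)*e_1$, each of the given generators of
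$\Gamma$ is the image of a tuple of degree at most one. Let $\Lambda$ be the
module generated by these tuples. Then $\Gamma=\pi(\Lambda)$, and we write
$x=\pi(\mu)$ with $\mu\in\Lambda$.

Suppose that the theorem fails for some $B$ and $m$. Then for each $i\ge1$
there is a counterexample with $N=i$. We attach the index $i$ to its data, so
$q_i\ge i$. Fix a nonprincipal ultrafilter on the set of indices, to which the
words ``almost all'' refer. The ultraproduct $\FF$ of the fields $\FF_{q_i}$ is
an infinite perfect field.

We may assume that each $\Fcal_i$ is linearly independent, hence of bounded
size. The $\Fcal_i$, $\Delta_i$ and $e_{s,i}$ have bounded degree, so they
define data $\Fcal$, $\Delta$ and $e_s$ over $\FF$ as in
Section~\ref{section:generic}. The degree of $\mu_i$ need not be bounded.
However, for each nonzero $R=(R_i)\in\FF[t]$, the remainders of the $\mu_i$
modulo the $R_i$ define a tuple over $\FF[t]$, which we call the remainder of
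$\mu$ modulo $R$. These remainders are compatible with divisibility. So the
subspaces $W_c(R)\subset\FF^g$ are defined and satisfy~\eqref{eqn:monotone}.

\Step{Step 1. A family of primes.}
By~\eqref{eqn:monotone} there is a nonzero $R_0\in\FF[t]$ such that
\begin{equation}\label{eqn:stable}
  W_c(R)\subset W_c(R_0)\qquad\text{for all $R\ne0$ and all $c\le c_1$.}
\end{equation}
Choose an admissible multiple $H\in\FF[t]$ of $R_0$ such that $n=\deg H+2$ is
\emph{even} and $n\ge n_1$. For this, take a suitable power of the radical of
$R_0$, and multiply it by the square of a new linear factor and by further
distinct linear factors.

For almost all $i$ the polynomial $H_i$ is admissible. Let $\Ecal_i$ be the set
of $(y,z)\in\FF_{q_i}^2$ for which $H_i(t)(t-y)(t-z)+1$ is a prime outside
$S_i$. Each prime arises from at most two pairs, so Lemma~\ref{lemma:monodromy}
and Theorem~\ref{theorem:chebotarev} give
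\[
  \#\Ecal_i=q_i^2/n+O(q_i^{3/2}).
\]

Let $\Ecal\subset\FF^2$ be the ultraproduct of the $\Ecal_i$, and let
$(y,z)\in\Ecal$. The ultraproduct of the Frobenius automorphisms permutes the
roots of $P_{y,z}$ in a single cycle $\xi=(\xi_0,\dots,\xi_{n-1})$. For almost
all $i$ we have $B<n\le i$, so the congruences in the hypothesis of the theorem
apply. By~\eqref{eqn:action} and~\eqref{eqn:periodic} they say that
\begin{equation}\label{eqn:frobenius}
  f\bigl(\xi_0;x_\mu(\xi)\bigr)=0\qquad\text{for all $f\in\Fcal$,}
\end{equation}
where $x_\mu(\xi)$ is computed from the remainder of $\mu$ modulo $P_{y,z}-1$.

\Step{Step 2. A generic member of the family.}
For $y\in\FF$, let $\mu(y)$ be the remainder of $\mu$ modulo $t-y$, and put
\[
  u(y)=\bigl(y,\mu(y)\bigr)\in\FF^{1+gd}.
\]
Call an ultraproduct of subsets of the $\FF_{q_i}^2$ \emph{large} if there is an
$\epsilon>0$ such that the $i$th set has at least $\epsilon q_i^2$ elements for
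almost all $i$. For Zariski closed subsets $V,V'$ of $\FF^{1+gd}$ let
\[
  \Ecal(V,V')=\{(y,z)\in\Ecal: u(y)\in V,\ u(z)\in V'\}.
\]
Since $\Ecal$ is large, we can choose a pair $(V,V')$, minimal under inclusion,
for which $\Ecal(V,V')$ is large, say with constant $\epsilon$. By minimality
$V$ and $V'$ are irreducible, and hence so is $V\times V'$.

We claim that a polynomial $\Phi$ over $\FF$ that vanishes at $(u(y),u(z))$ for
all $(y,z)\in\Ecal(V,V')$ vanishes on $V\times V'$. View the $i$th factor of
$\Ecal(V,V')$ as a bipartite graph, and repeatedly delete vertices of degree
less than $\epsilon q_i/4$. At least $\epsilon q_i^2/2$ edges survive. Let $y$
be a left vertex of the ultraproduct of the surviving graphs. The edges that
meet a neighbor of $y$ form a large set, with constant $(\epsilon/4)^2$. All of
them lie in $\Ecal(V,V'')$, where $V''$ is the zero set of
$\Phi(u(y),\,\cdot\,)$ in $V'$. So $V''=V'$ by minimality. Thus $u(y)$ lies in
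the closed set $\{v\in V:\Phi(v,V')=0\}$ for every surviving $y$. By minimality
again, this closed set is $V$. This proves the claim.

Let $k_0\subset\FF$ be a countable subfield containing the coefficients of
$\Fcal$, $\Delta$, the $e_s$, $H$, the remainder of $\mu$ modulo $H$, and
generators of the ideals of $V$ and $V'$. Given finitely many polynomials over
$k_0$, none of which vanishes on $V\times V'$, the claim applied to their
product gives a point $(y,z)\in\Ecal(V,V')$ such that all of them are nonzero at
$(u(y),u(z))$. The ultraproduct is $\aleph_1$-saturated, so one point
$(y,z)\in\Ecal(V,V')$ works for all such polynomials at once. We fix this point,
and put
\[
  P=P_{y,z},\qquad k=k_0\bigl(u(y),u(z)\bigr)\subset\FF .
\]

Both projections of a large set are infinite, so $y$ and $z$ are transcendental
over $k_0$. Moreover, $k_0(u(y))$ and $k_0(u(z))$ are linearly disjoint over
$k_0$. To see this, let $\phi_j,\psi_j$ be polynomials over $k_0$ such that the
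$\phi_j(u(y))$ are linearly independent over $k_0$ and
$\sum\phi_j(u(y))\psi_j(u(z))=0$. Then $\sum\phi_j\psi_j$ vanishes on
$V\times V'$. The functions $\phi_j$ on $V$ are linearly independent over
$\FF$, because the ideal of $V$ is defined over $k_0$. Hence every $\psi_j$
vanishes on $V'$, and in particular at $u(z)$.

\Step{Step 3. The Galois group of $P$ over $k$ is $S_n$.}
Choose transcendence bases $\mathbf{y}\ni y$ of $k_0(u(y))$ and
$\mathbf{z}\ni z$ of $k_0(u(z))$ over $k_0$. By Step~2 they are jointly
algebraically independent. Inside an algebraic closure of $\FF$, put
\[
  E_1=\overline{k_0}(\mathbf{y}),\qquad E_2=\overline{k_0}(\mathbf{z}),\qquad
  M=E_1^{\mathrm{sep}}E_2^{\mathrm{sep}} .
\]
The field $E_1E_2$ is purely transcendental over $\overline{k_0}(y,z)$, so $P$
has group $S_n$ over $E_1E_2$ by Lemma~\ref{lemma:monodromy}. Since $M/E_1E_2$
is Galois and $n\ge5$, the group of $P$ over $M$ is either trivial or contains
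$A_n$.

Suppose that it is trivial, so that $\Gal(M/E_1E_2)$ maps onto $S_n$. The
subgroups
\[
  \Gal(M/E_1^{\mathrm{sep}}E_2)\qquad\text{and}\qquad
  \Gal(M/E_1E_2^{\mathrm{sep}})
\]
are normal and have trivial intersection, so they commute with each other. The
polynomial $P$ has degree one in $z$, with coprime coefficients, so it is
irreducible over $E_1^{\mathrm{sep}}E_2=E_1^{\mathrm{sep}}(\mathbf{z})$. In the
same way it is irreducible over $E_1E_2^{\mathrm{sep}}$. The images of both
subgroups in $S_n$ are thus normal and transitive, so both contain $A_n$. This
is impossible, as $A_n$ is not abelian.

The extension $kM/M$ is purely inseparable, so the group of $P$ over $kM$, and
hence over $k$, contains $A_n$. The group over $k$ also contains the Frobenius
$n$-cycle, because $k\subset\FF$. Since $n$ is even, this cycle is odd, and the
group is $S_n$.

\Step{Step 4. A polynomial solution.}
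The factors $H$, $t-y$ and $t-z$ of $P-1$ are pairwise coprime. By the Chinese
remainder theorem, the remainder of $\mu$ modulo $P-1$ has coefficients in $k$.
By Step~3 and~\eqref{eqn:frobenius}, Proposition~\ref{proposition:generic}
applies over $k$ to this remainder. It gives an integer $c\le c_1$ and a tuple
$\nu$ of degree less than $c$ satisfying~\eqref{eqn:identity}. Put
$W=W_c(P-1)\subset\FF^g$. We claim that
\begin{equation}\label{eqn:congruence}
  \mu_s\equiv\nu_s\pmod{W[t]+R\,\FF[t]^g}
  \qquad\text{for all $s$ and all $R\ne0$.}
\end{equation}
Indeed, $R_0$ divides $P-1$, so~\eqref{eqn:stable} gives $W_c(R(P-1))=W$. Thus
$\mu$ is congruent modulo $W[t]$ and $R(P-1)$ to a tuple $\nu'$ of degree less
than $c$. The tuples $\nu$ and $\nu'$ agree modulo $W[t]$ and $P-1$, and their
degrees are less than $n$. So they agree modulo $W[t]$, which
proves~\eqref{eqn:congruence}.

We now return to finite fields. Represent $W$ and $\nu$ by subspaces
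$W_i\subset\FF_{q_i}^g$ and tuples $\nu_i$ of degree less than $c$. After
clearing denominators, \eqref{eqn:identity} is a polynomial identity in $Z$ and
the coordinates of $w$, so it holds for almost all $i$. For almost all $i$ the
congruence~\eqref{eqn:congruence} also holds for \emph{every} nonzero
$R\in\FF_{q_i}[t]$ of degree at most $m+B+c$, since a sequence of exceptions
would define an exception in $\FF[t]$. Fix an index $i$ with both properties,
and drop it from the notation. Substituting $Z_j=\theta^{q^j}$
in~\eqref{eqn:identity} gives
\begin{equation}\label{eqn:coset}
  \pi(\nu)+W\otimes_{\FF_q}K\ \subset\ X(K).
\end{equation}

\Step{Step 5. A solution in $\Gamma$.}
Let $\tilde\mu$, $\tilde\nu$ and $\tilde\Lambda$ be the images of $\mu$, $\nu$
and $\Lambda$ in the free $A$-module
\[
  \mathcal{M}=(\FF_q^g/W)^d\otimes_{\FF_q}A .
\]
The module $\tilde\Lambda$ is spanned by the columns of a matrix $C$ of rank
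$r\le B$ whose entries have degree at most one. Let $\Lambda'$ be its saturation
in $\mathcal{M}$.

The minors of size $r+1$ of the augmented matrix $(C\mid\tilde\mu)$ vanish,
because $\tilde\mu\in\tilde\Lambda$. By~\eqref{eqn:congruence}, those of
$(C\mid\tilde\nu)$ are divisible by $t^{B+c}$. They have degree less than
$B+c$, so they vanish too. Hence $\tilde\nu\in\Lambda'$.

Let $b$ be a nonzero $r\times r$ minor of $C$, with $b=1$ if $r=0$. Then
$\deg b\le B$, and $b\Lambda'\subset\tilde\Lambda$ by Cramer's rule. For every
monic $R$ of degree at most $m$, the congruence~\eqref{eqn:congruence} modulo
$bR$ gives
\[
  \tilde\mu-\tilde\nu\in\Lambda'\cap bR\mathcal{M}=bR\Lambda'
  \subset R\tilde\Lambda .
\]
Since $\tilde\Lambda$ is free, it follows that
$\tilde\mu-\tilde\nu\in L_m\tilde\Lambda$. Choose $\lambda\in\Lambda$ such that
$\mu-L_m\lambda$ has image $\tilde\nu$, and put
\[
  x'=\pi(\mu-L_m\lambda)=x-L_m*\pi(\lambda)\in\Gamma .
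\]
The Carlitz action is $\FF_q$-linear, so $\pi$ maps $W[t]^d$ into $W\otimes K$.
By~\eqref{eqn:coset}, the point $x'$ lies in $X(K)$. Thus the $i$th
counterexample satisfies the conclusion of the theorem, which is a
contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:skolem}]
Let $\alpha\in X(\Ohat_S)\cap\overline\Gamma$. Choose $x\in\Gamma$ congruent to
$\alpha$ modulo all prime powers $P^j$ with $P\notin S$ and
$\deg P^j\le\max\{N,m\}$. Theorem~\ref{theorem:main} gives a point
$x'\in X(K)\cap\Gamma$ with $x'-x\in L_m*\Gamma$. By~\eqref{eqn:periodic}, the
Carlitz module modulo $P$ is killed by $P-1$. The action of $P$ raises positive
$P$-adic valuations, so the module modulo $P^j$ is killed by $(P-1)P^{j-1}$.
This polynomial divides $L_m$ if $\deg P^j\le m$. Hence $x'\equiv\alpha$ modulo
all such $P^j$.
\end{proof}

\section{Comments and Questions}
\label{section:comments}

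\begin{remark}
The constants $c_1$ and $n_1$ of Proposition~\ref{proposition:generic} are
explicit polynomials in $B$. The constant $N(B,m)$ comes from a compactness
argument, and we have no bound for it. It would be interesting to have one.
\end{remark}

\begin{remark}
The size of $q$ is used to pass from the Frobenius ordering of the roots of a
prime to all orderings. This works for primes whose degree is bounded as $q$
grows, and such primes see $\mu$ only modulo polynomials of bounded degree. That
is why Corollary~\ref{corollary:skolem} compares the two sides
of~\eqref{eqn:inclusion} only up to a prescribed level $m$. Is
\eqref{eqn:inclusion} an equality for all $q$ that are large in terms of $B$
alone? Does Skolem's principle hold for every $q$?
\end{remark}

\begin{remark}
Section~\ref{section:generic} depends on the fact that the polynomial $P-1$,
which kills the Carlitz module modulo $P$, is symmetric in the roots of $P$. For
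a Drinfeld module of higher rank, the corresponding characteristic polynomial
generally depends on the cyclic order of the roots. We do not know whether
Theorem~\ref{theorem:main} extends to such modules.
\end{remark}

\end{document}
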